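\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=25mm,right=25mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\g}{\gamma}
\newcommand{\cg}{\check{\gamma}}

\title{The uniqueness conjecture for $F$-matrices of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gyoda and Yurikusa proved that the clusters of a cluster algebra from a marked surface are determined by their $F$-matrices, and conjectured the same for every cluster algebra. We disprove this conjecture and find the least rank in which it fails for quivers: it holds for all quivers with $n$ vertices if and only if $n\le 3$. We also show that arbitrarily many clusters can share one $F$-matrix.
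\end{abstract}

\section{Introduction}

A cluster algebra \cite{FZ02} is generated by cluster variables, which are grouped into clusters and produced from an initial cluster by mutations. Explicit expressions for these variables quickly become very large, so one tries to identify them by integer vectors. One such vector is the $f$-vector, which lists the maximal degrees of the $F$-polynomial \cite{FZ07,FK}. The $f$-vectors of a cluster form its $F$-matrix \cite{FuG}.

Gyoda and Yurikusa \cite{GY} showed that, for a marked surface, different clusters have different $F$-matrices, although different cluster variables may have the same $f$-vector. They conjectured that this holds in every cluster algebra \cite[Conjecture 4.4]{GY}. The conjecture is known for acyclic initial quivers \cite{CK,FK}, for quivers of affine type \cite{FGe}, and in finite type and rank $2$ \cite{G}. For surfaces, Yurikusa \cite{Y} proved that the sum of the columns of the $F$-matrix already determines the cluster.

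The aim of this paper is to settle the conjecture. We give a counterexample with four vertices, and we prove the conjecture for all quivers with at most three vertices, including those of wild type with an arbitrary initial seed.

The rest of this section states our results. Section \ref{prelim} collects the known facts that we use, and Section \ref{counter} constructs the counterexamples. In Section \ref{helix}, we describe $f$-vectors in rank three by what we call helical sequences. Section \ref{pf} compares these sequences by a case analysis, and Section \ref{Ex} contains examples.

\subsection{Our results}

As in \cite{GY}, a quiver is finite and has no loops or $2$-cycles, and $\cA(Q)$ is the cluster algebra of $Q$ with principal coefficients. We identify $Q$ with the skew-symmetric matrix $B=(b_{ij})$ such that there are $[b_{ij}]_+$ arrows $i\to j$, where $[r]_+=\max(r,0)$.

\begin{definition}
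A quiver $Q$ has the \emph{uniqueness property} if any two clusters of $\cA(Q)$ whose $F$-matrices agree up to a permutation of columns are equal as sets.
\end{definition}

\begin{theorem}\label{main}
All quivers with $n$ vertices have the uniqueness property if and only if $n\le3$.
\end{theorem}

We prove a stronger statement in each direction.

\begin{theorem}\label{neg}
$(1)$ Let
\[
B=\begin{pmatrix}0&2&-2&-5\\-2&0&2&-3\\2&-2&0&9\\5&3&-9&0\end{pmatrix},
\qquad
F=\begin{pmatrix}27&7&15&51\\75&19&43&139\\39&10&22&73\\7&2&4&13\end{pmatrix}.
\]
The cluster algebra of $B$ has two different clusters with $F$-matrix $F$. No quiver containing $B$ as a full subquiver has the uniqueness property.

$(2)$ For $t\ge5$, let $Q_t$ be the quiver with two arrows $1\to2$ and a path $2\to i\to1$ for each $i\in\{3,\dots,t+2\}$. Then $\cA(Q_t)$ has $t-3$ different clusters with the same $F$-matrix.
\end{theorem}

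\begin{theorem}\label{pos}
If $Q$ has at most three vertices, then different non-initial cluster variables of $\cA(Q)$ have different $f$-vectors.
\end{theorem}

\begin{remark}
The conjecture is also stated for skew-symmetrizable matrices, with equality of labeled $F$-matrices \cite{G}. Our examples disprove that form too (Remark \ref{label}). The proof of Theorem \ref{pos} uses skew-symmetry, and we do not treat matrices of rank three which are not skew-symmetric.
\end{remark}

\begin{remark}
Fei disproved the denominator conjecture (see \cite{Y}). That conjecture concerns the $d$-vectors of individual cluster monomials, whereas in Theorem \ref{neg} all the $f$-vectors of two clusters coincide. In the positive direction, Cao \cite{C} showed that an indecomposable $\tau$-rigid module is determined by its Newton polytope, an invariant finer than its dimension vector.
\end{remark}

\section{$f$-vectors and mutations}\label{prelim}

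\subsection{Cluster algebras and $f$-vectors}

We use the conventions of \cite{FZ07}. The initial cluster is $(x_1,\dots,x_n)$, and $\be_1,\dots,\be_n$ is the standard basis of $\bZ^n$. The $i$-th entry of the \emph{$f$-vector} of a cluster variable is the degree in $y_i$ of its $F$-polynomial. It does not change if $B$ is replaced by $-B$ \cite{FuG}.

A seed has an exchange matrix $(b_{ij})$, $c$-vectors $\bc_1,\dots,\bc_n$ and $f$-vectors $\bff_1,\dots,\bff_n$. Initially $\bc_i=\be_i$ and $\bff_i=0$. The mutation $\mu_k$ changes the signs of $\bc_k$, $b_{ik}$ and $b_{kj}$, keeps $\bff_j$ for $j\ne k$, and for $i,j\neq k$ gives
\begin{equation}\label{rec}
\begin{aligned}
b'_{ij}&=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+,\\
\bc'_j&=\bc_j+[b_{kj}]_+[\bc_k]_+-[-b_{kj}]_+[-\bc_k]_+,\\
\bff'_k&=-\bff_k+\max\Bigl([\bc_k]_++\sum_i[b_{ik}]_+\bff_i,\ [-\bc_k]_++\sum_i[-b_{ik}]_+\bff_i\Bigr),
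\end{aligned}
\end{equation}
where all operations on vectors are componentwise \cite{FZ07,FuG}. A seed is determined by its cluster up to relabeling \cite{GSV}. Hence seeds with different sets of $c$-vectors have different clusters.

\subsection{Change of the initial seed}

This subsection is needed only for the positive results. For a cluster variable $z$ with $g$-vector $g$ and $f$-vector $f$, put
\[
\g=-g,\qquad \cg=\g-Bf .
\]
We use the following known facts.

\begin{itemize}
\item[(K1)] Replacing $B$ by $-B$ interchanges $\g$ and $\cg$. If the initial seed is mutated at $k$, the vectors of $z$ become $\g'$ and $f'$, where $\g'_k=-\g_k$ and, for $j\ne k$, $f'_j=f_j$ and
\[
\g'_j=\g_j+[b_{kj}]_+[\g_k]_+-[b_{jk}]_+[-\g_k]_+,\qquad
f'_k=-f_k+\sum_i[b_{ki}]_+f_i+[-\g_k]_++[\cg_k]_+
\]
\cite{DWZ,FuG}.

\item[(K2)] The $i$-th row of the $F$-matrix of a cluster $\bz$ is the $f$-vector of $x_i$ with respect to the seed of $\bz$ \cite{FuG}.

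\item[(K3)] The vector $\g$ determines $z$. If $z$ is non-initial, then $\g\cdot f=\cg\cdot f\ge1$; in particular $f\ne0$. Indeed, the $E$-invariant of the representation $M$ of $z$ vanishes, which says that $\g\cdot f=\dim\operatorname{End}M$ \cite{DWZ}.

\item[(K4)] If $Q$ is acyclic, then $z\mapsto f$ is a bijection from the non-initial cluster variables to the real Schur roots of $Q$, and $\g_j=f_j-\sum_i[b_{ij}]_+f_i$ \cite{CK,FK}.

\item[(K5)] Let $b_{ij}=w>0$. If $\g_i>0>\g_j$, then $\g_i^2+\g_j^2+w\g_i\g_j>0$. The same holds for $\cg$ if $\cg_j>0>\cg_i$. Indeed, by the enough $g$-pairs property \cite{CL}, $(g_i,g_j)$ is the $g$-vector of a cluster monomial for the subquiver on $\{i,j\}$. The inequality says that such a vector avoids the closed cone of imaginary roots.
\end{itemize}

\section{Proof of Theorem \ref{neg}}\label{counter}

\subsection{A quiver with four vertices}

\begin{proof}[Proof of Theorem \ref{neg}(1)]
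We apply the two mutation sequences
\[
2,3,1,3,4,1,2,\ \ 3,1,4\qquad\text{and}\qquad 2,3,1,3,4,1,2,\ \ 1,3,4,1,
\]
read from left to right. Table \ref{tab} lists all the seeds, computed by \eqref{rec}.

\begin{table}[ht]
\footnotesize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|cccc|c}
row&$k$&$(b_{12},b_{13},b_{14},b_{23},b_{24},b_{34})$&$\bc_1$&$\bc_2$&$\bc_3$&$\bc_4$&new $\bff_k$\\\hline
0&&$(2,-2,-5,2,-3,9)$&$\be_1$&$\be_2$&$\be_3$&$\be_4$&\\
1&2&$(-2,2,-5,-2,3,3)$&$\be_1$&$-\be_2$&$(0,2,1,0)$&$\be_4$&$(0,1,0,0)$\\
2&3&$(2,-2,1,2,3,-3)$&$\be_1$&$(0,3,2,0)$&$-(0,2,1,0)$&$(0,6,3,1)$&$(0,2,1,0)$\\
3&1&$(-2,2,-1,-2,3,-1)$&$-\be_1$&$(2,3,2,0)$&$-(0,2,1,0)$&$(1,6,3,1)$&$(1,4,2,0)$\\
4&3&$(2,-2,-1,2,1,1)$&$-(1,4,2,0)$&$(2,3,2,0)$&$(0,2,1,0)$&$(1,4,2,1)$&$(2,6,3,0)$\\
5&4&$(1,-3,1,2,-1,-1)$&$\be_4$&$(2,3,2,0)$&$(0,2,1,0)$&$-(1,4,2,1)$&$(3,11,5,1)$\\
6&1&$(-1,3,-1,-1,-1,2)$&$-\be_4$&$(2,3,2,1)$&$(0,2,1,0)$&$-(1,4,2,0)$&$(5,14,7,1)$\\
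7&2&$(1,2,-2,1,1,2)$&$(2,3,2,0)$&$-(2,3,2,1)$&$(0,2,1,0)$&$-(1,4,2,0)$&$(7,19,10,2)$\\\hline
8&3&$(1,-2,2,-1,3,-2)$&$(2,3,2,0)$&$-(2,3,2,1)$&$-(0,2,1,0)$&$-\be_1$&$(15,43,22,4)$\\
9&1&$(-1,2,-2,-3,3,2)$&$-(2,3,2,0)$&$-\be_4$&$-(0,2,1,0)$&$(3,6,4,0)$&$(27,75,39,7)$\\
10&4&$(-7,-2,2,-3,-3,-2)$&$(4,9,6,0)$&$-\be_4$&$-(0,2,1,0)$&$-(3,6,4,0)$&$(51,139,73,13)$\\\hline
$8'$&1&$(-1,-2,2,1,-1,-2)$&$-(2,3,2,0)$&$-\be_4$&$(4,8,5,0)$&$-(1,4,2,0)$&$(6,17,9,1)$\\
$9'$&3&$(-3,2,-2,-1,-1,2)$&$(6,13,8,0)$&$-\be_4$&$-(4,8,5,0)$&$-(1,4,2,0)$&$(15,43,22,4)$\\
$10'$&4&$(-3,-2,2,-3,1,-2)$&$(6,13,8,0)$&$-\be_4$&$-(6,16,9,0)$&$(1,4,2,0)$&$(27,75,39,7)$\\
$11'$&1&$(3,2,-2,-3,7,2)$&$-(6,13,8,0)$&$-\be_4$&$-(6,16,9,0)$&$(13,30,18,0)$&$(51,139,73,13)$
\end{tabular}
\medskip
\caption{Each row is obtained by $\mu_k$ from the row above it, except that row $8'$ is obtained from row $7$.}\label{tab}
\end{table}

The $F$-matrix in row $10$ is $F$. The $F$-matrix in row $11'$ is $F$ with its first and last columns interchanged. The sets of $c$-vectors in these two rows differ, so the clusters differ.

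Now let $B$ be a full subquiver of a larger quiver, and apply the same two sequences. By \eqref{rec}, the $c$- and $f$-vectors at the four vertices are those of the table, extended by zeros. Every other vertex $j$ keeps $\bff_j=0$, and the $j$-th entry of $\bc_j$ remains $1$. Thus we again get different clusters with the same $f$-vectors.
\end{proof}

\subsection{Many clusters with one $F$-matrix}

The quiver $Q_t$ belongs to the family $T_{\mathbf n,\mathbf w}$ of Greenberg and Kaufman \cite{GK}, and the next lemma computes the effect of their twists. The example is suggested by line bundles in the cluster category of a weighted projective line with $t$ weights equal to $2$ \cite{BKL}, but the proof uses only \eqref{rec}.

Put $L=\{3,\dots,t+2\}$ and $\delta=\be_1+\be_2$. For $J\subset L$, write $\be_J=\sum_{i\in J}\be_i$ and $(r,r')_J=r\be_1+r'\be_2+\be_J$.

\begin{lemma}\label{twist}
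Let $J\subset L$ and $s=|J|$. There is a seed of $\cA(Q_t)$ which, after relabeling, has quiver $Q_t$ and
\[
\bc_1=\be_1,\quad \bc_2=\be_2,\quad \bff_1=([s-1]_+,[s-2]_+)_J,\quad \bff_2=(s,[s-1]_+)_J,
\]
together with $(\bc_i,\bff_i)=(-\delta-\be_i,\ \delta+2\be_i)$ for $i\in J$ and $(\bc_i,\bff_i)=(\be_i,0)$ for $i\in L\setminus J$.
\end{lemma}

\begin{proof}
For $J=\emptyset$, take the initial seed. Given the seed for $J$ and $i\in L\setminus J$, put $J'=J\cup\{i\}$ and mutate at $i$, $1$, $2$ in turn. Below, $j$ runs over $L\setminus\{i\}$, and $\bff_1,\bff_2$ are the vectors in the statement.

After $\mu_i$, the arrows are $1\to2$, $1\to i\to2$ and $2\to j\to1$, and $(\bc_1,\bc_2,\bc_i)=(\be_1+\be_i,\be_2,-\be_i)$. The new $f$-vector is
\[
\bff^*=\max(\be_i+\bff_2,\bff_1)=(s,[s-1]_+)_{J'}.
\]
After $\mu_1$, the arrows are $2\to1$, $i\to1$, $i\to2$ and $1\to j\to i$, and $(\bc_1,\bc_2,\bc_i)=(-\be_1-\be_i,\delta+\be_i,\be_1)$. Checking $s=0$, $s=1$ and $s\ge2$ separately, the new $f$-vector is
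\[
\bff^{**}=\max(\be_1+\be_i+s\delta+2\be_J,\ \bff_2+\bff^*)-\bff_1=(s+1,s)_{J'}.
\]
After $\mu_2$, there are two arrows $i\to1$ and paths $1\to2\to i$ and $1\to j\to i$, and $(\bc_1,\bc_2,\bc_i)=(\be_2,-\delta-\be_i,\be_1)$. The new $f$-vector is $\max(\delta+\be_i+\bff^*,\bff^{**})-\bff_2=\delta+2\be_i$.

No $\bc_j$ has changed. Renaming the vertices $(i,1,2)$ as $(1,2,i)$ gives the seed for $J'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}(2)]
Start from the seed of Lemma \ref{twist} for $J=L$. Repeatedly mutate at $2$ and then interchange the labels $1$ and $2$. This operation preserves the quiver. Let $v_0$ and $v_1$ be the variables at $2$ and $1$ in the starting seed, and let the $j$-th step replace $v_{j-1}$ by $v_{j+1}$. By \eqref{rec}, the $c$-vector $\bc^{(j)}$ at which the $j$-th step mutates is
\[
\bc^{(1)}=\be_2,\qquad \bc^{(2)}=\be_1,\qquad \bc^{(j)}=-\be_2-(j-3)\delta\quad(j\ge3).
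\]
Moreover, $f(v_0)=(t,t-1)_L$, $f(v_1)=(t-1,t-2)_L$ and
\[
f(v_{j+1})=\max\bigl([\bc^{(j)}]_++2f(v_j),\ [-\bc^{(j)}]_++t\delta+2\be_L\bigr)-f(v_{j-1}).
\]
The first two steps give $f(v_2)=f(v_3)=(t-2,t-2)_L$. For $3\le j\le t-2$ we have $t+j-2\le 2(t-2)$, so inductively the first term is the maximum and $f(v_{j+1})=(t-2,t-2)_L$.

Hence the $t-3$ clusters reached after $j=2,\dots,t-2$ steps have the same $F$-matrix. After $j$ steps, the $c$-vectors supported on $\{1,2\}$ are exactly $-\bc^{(j)}$ and $\bc^{(j+1)}$. Therefore these clusters are different.
\end{proof}

\begin{remark}\label{label}
If $|b_{ij}|=1$ in a seed, then $\mu_i\mu_j\mu_i\mu_j\mu_i$ interchanges the labels $i$ and $j$. We have $b_{14}=1$ in row $5$ of Table \ref{tab}, and the single arrows of $Q_t$ connect all its vertices. So all the relabelings above are realized by mutations, and our clusters can be reached with equal labeled $F$-matrices.
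\end{remark}

\section{Helical sequences}\label{helix}

In this section, $Q$ has three vertices, indexed by $\bZ/3\bZ$. Put $w_n=b_{n+1,n+2}$. We call $Q$ \emph{cyclic} if the \emph{weights} $w_1,w_2,w_3$ are positive. Put
\[
q_n(r,s)=r^2+s^2-w_nrs,\qquad \kappa=w_1^2+w_2^2+w_3^2-w_1w_2w_3.
\]

\subsection{Models of cluster variables}

A \emph{helical sequence} is a sequence $d=(d_n)_{n\in\bZ}$ of integers such that
\begin{equation}\label{H}
d_{n+3}=d_n-w_{n+2}d_{n+1}+w_{n+1}d_{n+2}\qquad(n\in\bZ).
\end{equation}
This imitates the Euler characteristics along a helix of exceptional bundles \cite{GR}. We regard $d_n$ as placed at the vertex $n$. By \eqref{H}, the number
\begin{equation}\label{N}
\begin{aligned}
N(d)&=q_n(d_{n+1},d_{n+2})+d_nd_{n+3}\\
&=d_n^2+d_{n+1}^2+d_{n+2}^2-w_{n+2}d_nd_{n+1}-w_nd_{n+1}d_{n+2}+w_{n+1}d_nd_{n+2}
\end{aligned}
\end{equation}
does not depend on $n$. If $Q$ is cyclic and $N(d)=1$, the second expression gives the \emph{sign rule}:
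\begin{equation}\label{sign}
d_n>0\ \text{ and }\ d_{n+2}>0\quad\Longrightarrow\quad d_{n+1}>0.
\end{equation}
We also put
\begin{equation}\label{u}
\begin{aligned}
u^n&=d_{n-1}\be_{n-1}+d_n\be_n+(d_{n+1}-w_{n+2}d_n)\be_{n+1}\\
&=d_{n-1}\be_{n-1}+d_n\be_n+(d_{n-2}-w_nd_{n-1})\be_{n+1}.
\end{aligned}
\end{equation}
Comparing the two expressions gives $u^{n+1}=u^n-d_nB\be_n$.

\begin{definition}
Let $Q$ be cyclic. A \emph{model} of a non-initial cluster variable $z$ is a helical sequence $d$ with $N(d)=1$ and a non-empty interval $I=[m,e]$, called the \emph{window}, such that
\[
d_n>0\ \ (n\in I),\qquad d_{m-1},\,d_{e+1}\le0,\qquad f=\sum_{n\in I}d_n\be_n,\qquad \g=u^m.
\]
\end{definition}

For a model we have $\cg=u^{e+1}$, and $d_{m-2},d_{e+2}\le0$ by \eqref{sign}. A model may be shifted by a multiple of $3$. The definition is also invariant under cyclic renumbering of the vertices, and under the \emph{reflection} which reverses the order of the indices and all arrows and interchanges $\g$ and $\cg$. The variable $x'_k$ obtained by mutating $x_k$ has the model with $(d_{k-1},d_k,d_{k+1})=(0,1,0)$ and $I=\{k\}$.

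\subsection{Mutations of models}

Let $\alpha=w_{k+2}$ and $\beta=w_{k+1}$ be positive. The quiver $\mu_kQ$ has cyclic order $k+1,k,k+2$ with successive weights $\alpha$, $\beta$, $\alpha\beta-w_k$. Given a helical sequence $d$, for each $n\equiv k$ we delete $d_n$ and insert
\[
p_n=\alpha d_{n+1}-d_n=\beta d_{n+2}-d_{n+3}
\]
between $d_{n+1}$ and $d_{n+2}$, placing it at the vertex $k$. Substitution in \eqref{H} and \eqref{N} shows that the result $\mu_kd$ is a helical sequence for $\mu_kQ$ with $N(\mu_kd)=N(d)$.

\begin{lemma}\label{mut}
Suppose that $Q$ and $\mu_kQ$ are cyclic, and let $(d,I)$ be a model of $z\ne x'_k$. With respect to the mutated seed, $z$ has the model $(\mu_kd,I')$, where $I'$ consists of the undeleted terms of $I$ and the positive $p_n$ with $\{n+1,n+2\}\cap I\ne\emptyset$.
\end{lemma}

\begin{proof}
If $I=\{n\}$ with $n\equiv k$, then $d_n=1$ and $d_{n\pm1}=0$ by \eqref{N}, so $z=x_k'$ by (K3). Hence some term of $I$ is undeleted. By the sign rule for $\mu_kd$, we have $p_n>0$ if $n+1,n+2\in I$. Thus $I'$ is an interval. It is bordered by non-positive terms because $d_{m-2},d_{m-1},d_{e+1},d_{e+2}\le0$.

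The following table computes $\g'$ by (K1). Coordinates are in the order $(k,k+1,k+2)$, and $p=p_{m-2}$. The last column shows consecutive terms of $\mu_kd$, with the first term of $I'$ underlined.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
&\g=u^m&\g'&\mu_kd\\\hline
m\equiv k&(d_m,\ d_{m+1}-\alpha d_m,\ d_{m-1})&(-d_m,\ d_{m+1},\ d_{m-1})&d_{m-1},\ \underline{d_{m+1}},\ p_m\\
m\equiv k+1&(d_{m-1},\ d_m,\ d_{m-2}-\beta d_{m-1})&(-d_{m-1},\ d_m,\ d_{m-2})&d_{m-2},\ \underline{d_m},\ p_{m-1}\\
m\equiv k+2,\ p\le0&(-p,\ d_{m-1},\ d_m)&(p,\ d_{m-1}-\alpha p,\ d_m)&d_{m-1},\ p,\ \underline{d_m}\\
m\equiv k+2,\ p>0&(-p,\ d_{m-1},\ d_m)&(p,\ d_{m-1},\ d_m-\beta p)&d_{m-1},\ \underline{p},\ d_m
\end{array}
\]
In each row, $\g'$ is the vector \eqref{u} of $\mu_kd$ at the underlined term.

Next, (K1) gives $f'_k=\alpha f_{k+1}-f_k+[-\g_k]_++[\cg_k]_+$. For $m\equiv k,k+1,k+2$, the term $[-\g_k]_+$ equals $0$, $-d_{m-1}$, $[p_{m-2}]_+$ respectively. For $e\equiv k,k+1,k+2$, the term $[\cg_k]_+$ equals $d_e$, $[-p_{e-1}]_+$, $0$ respectively. The contributions $-d_{m-1}$ and $d_e$ turn $\alpha f_{k+1}-f_k$ into the sum of the $p_n$ with $n+1\in I$. Therefore $f'_k$ is the sum of the $[p_n]_+$ with $\{n+1,n+2\}\cap I\ne\emptyset$, as required.
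\end{proof}

The division into two cases below is the classification of Beineke, Br\"ustle and Hille \cite{BBH}. We include the short arguments that we need.

\begin{proposition}\label{models}
Let $Q$ be cyclic, with weights different from $(1,1,1)$ and $(1,1,2)$ in any order.

$(1)$ If $\kappa\le4$, every non-initial cluster variable has a model whose window has length at most $3$.

$(2)$ If $\kappa>4$, the vertices can be numbered so that $2w_2>w_1w_3$ and every non-initial cluster variable has a model with window contained in $[1,6]$.
\end{proposition}

\begin{proof}
We start with an observation. Suppose that a window lies in $[1,3]$, respectively $[1,6]$, and apply Lemma \ref{mut} with $k=1$. The new window lies in $(d_2,p_1,d_3)$, respectively $(d_2,p_1,d_3,d_5,p_4,d_6)$. The case $k=3$ is the reflection of this one. So, if we always give the number $2$ to the vertex mutated last, then the conditions $I\subset[1,3]$ and $I\subset[1,6]$ are preserved along any path of cyclic quivers without immediate repetition of a mutation. A variable which has just left the seed has window $\{2\}$.

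(1) If the weights are $1,r,s$, then $r^2-rs+s^2\le3$, which gives the excluded cases. So all weights are at least $2$. The mutation $\mu_k$ replaces $w_k$ by $w_k'=w_{k+1}w_{k+2}-w_k$, and $w_kw'_k=w_{k+1}^2+w_{k+2}^2-\kappa>0$. Hence $\mu_kQ$ is cyclic with the same $\kappa$, and it is not an excluded case. Thus all quivers in the mutation class are cyclic. Apply the observation to a shortest path from a seed containing $z$ to the initial seed.

(2) Let $c\ge a\ge b$ be the weights. If $ab\ge2c$, then $b\ge2$ and
\[
\kappa=a^2+b^2-c(ab-c)\le a^2+b^2-a(ab-a)\le b^2(3-b)\le4,
\]
which is false. So $ab-c<c$: mutation at the vertex opposite to the largest weight either gives an acyclic quiver or decreases that weight. Repeating this and reversing the path, we reach $Q$ from an acyclic quiver through cyclic quivers, without immediate repetition. If $2$ is the vertex mutated last, then $2w_2>w_1w_3$. By the observation, it remains to treat the first step of this path.

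Number the acyclic quiver so that $w_1,w_3>0\ge w_2$ and the first mutation is $\mu_2$. Let $z\ne x_2'$ be non-initial for the acyclic seed, and let $d$ be the helical sequence with $(d_1,d_2,d_3)=f$. By (K4), $N(d)=1$ and $\g=u^1$. The simple reflections satisfy $s_3(f)_3=-d_0$ and $s_1(f)_1=-d_4$. Hence $d_0\le0$ unless $f=\be_3$, and $d_4\le0$ unless $f=\be_1$.

For $m\equiv k+2$ and $e\equiv k+1$, the computations in Lemma \ref{mut} use neither the signs of the $d_n$ nor that of $w_k$. So they apply to $[m,e]=[1,3]$ and $k=2$. In the part
\[
d_0,\ p_{-1},\ d_1,\ d_3,\ p_2,\ d_4
\]
of $\mu_2d$, they give $f'_2=[p_{-1}]_++[p_2]_+$, and $\g'$ is the vector \eqref{u} at $p_{-1}$ if $p_{-1}>0$ and at $d_1$ otherwise. If $p_{-1}>0$, then $d_1>0$ and $d_0\le0$. If $p_2>0$, then $d_3>0$ and $d_4\le0$. So the positive terms among the middle four form an interval bordered by non-positive terms, and it is non-empty since $f\ne\be_2$. The vector \eqref{u} does not change when we pass a zero term. Thus we obtain a model with window in the six displayed positions.
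\end{proof}

\section{Proofs of Theorems \ref{pos} and \ref{main}}\label{pf}

Let $Q$ be as in Proposition \ref{models}. Throughout this section, $(d,I)$ and $(d',I')$ are models given by that proposition for variables $z$ and $z'$ with the same $f$-vector $f$. We want to prove $z=z'$. By (K3), it suffices to show that the models agree up to a shift. Writing $a=w_3$, $b=w_1$ and $c=w_2$, we have
\begin{equation}\label{abc}
d_4=d_1-ad_2+cd_3,\qquad d_5=d_2-bd_3+ad_4,\qquad d_6=d_3-cd_4+bd_5 .
\end{equation}
We often use \eqref{N} in the form $q_n(d_{n+1},d_{n+2})=1-d_nd_{n+3}$. This number is at most $0$ if $d_n$ and $d_{n+3}$ are positive, and at least $1$ if exactly one of them is. We also have
\begin{equation}\label{N2}
1=d_3^2+d_1d_4+d_2d_5-ad_2d_4.
\end{equation}

\subsection{Windows of length at most three}

\begin{lemma}\label{short}
If $|I'|\le3$, then $z=z'$.
\end{lemma}

\begin{proof}
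If $|I'|\le2$, the support of $f$ determines both windows up to a shift. A window of length $1$ has the terms $(0,1,0)$ around it. Let $I=[1,2]$. Then $q_3(d_1,d_2)>0$; this is clear if $\g_2=d_2-ad_1\ge0$, and follows from (K5) otherwise. Hence $d_0d_3=0$. Together with $d_0,d_3\le0$ and $d_3-d_0=bf_2-cf_1$, this determines $d$.

Now let $I'=[k-1,k+1]$. For $v\in\bZ^3$, put
\[
N_j(v)=\sum_{i=1}^3(v_i^2-w_iv_{i+1}v_{i+2})+2w_jv_{j+1}v_{j+2}.
\]
Then $N_k(f)=N(d')=1$. By \eqref{H}, the inequalities $d'_{k\pm2}\le0$ give $f_k/w_k>f_j/w_j$ for $j\ne k$. So $f$ determines $k$, which settles the case $|I|=3$.

Suppose that $|I|\ge4$. After a cyclic renumbering, $I=[1,e]$ with $4\le e\le6$. Write $f=(d_1,d_2,d_3)+r$. Then $r$ is $(d_4,0,0)$, $(d_4,d_5,0)$ or $(d_4,d_5,d_6)$, and $N_2(r)\ge1$ in each case. By \eqref{abc}, the gradient of $N_2$ at $(d_1,d_2,d_3)$ is $\g+(d_4,\ d_5-ad_4,\ d_6-bd_5+cd_4)$. Also $\g\cdot(d_1,d_2,d_3)=1$. Therefore, by (K3),
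\[
N_2(f)=\g\cdot f+2N_2(r)\ge3 .
\]
Hence $k\not\equiv2$, and by reflection $k\not\equiv e-1$.

If $e=4$, then $k\equiv1$, but \eqref{abc} gives
\[
N_1(f)=2q_3(d_1,d_2)+2q_2(d_3,d_4)+d_1d_4-1\ge4.
\]
If $e=5$, then $k\equiv3$, but \eqref{abc} and \eqref{N2} give
\[
N_3(f)=1+2d_1^2+2d_5^2+d_1d_4+d_2d_5+ad_1d_5>1.
\]
If $e=6$, then $Bf=u^1-u^7$ gives $af_2-cf_3=d_1-d_7>0$ and $bf_2-cf_1=d_6-d_0>0$. So $f_2/w_2$ is the largest ratio and $k\equiv2$. Each case is a contradiction.
\end{proof}

\subsection{Windows of length six}

From now on, both windows have length at least $4$. Thus $\kappa\ge5$, and we may assume $I,I'\subset[1,6]$. Put $\xi=d-d'$ and $\eta=d+d'$.

In the coordinates $d_1,d_2,d_3$, the Gram matrix of $2N$ has determinant $2(4-\kappa)\ne0$. Completing squares gives
\begin{equation}\label{K}
q_3(d_1+d_4,\ d_2+d_5)=(\kappa-4)d_3^2+4-a^2 ,
\end{equation}
and likewise for $d'$ and for all shifts of the indices. Polarizing $N$ and using $N(d)=N(d')$, we get
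\begin{equation}\label{pol}
(\xi_1+\xi_4)\eta_4+(\xi_2+\xi_5)(\eta_2-b\eta_3)+(\xi_3+\xi_6)\eta_3=0 .
\end{equation}
The left side is the bilinear form of $N$ on $\xi$ and $\eta$. Since this form is non-degenerate, $\xi=0$ whenever $\xi_i+\xi_{i+3}=0$ for $i=1,2,3$. In particular, for any cyclic numbering of the vertices,
\begin{equation}\label{zero}
\xi_1+\xi_4=\xi_2+\xi_5=0\ \text{ and }\ \eta_3>0\quad\Longrightarrow\quad d=d'.
\end{equation}

\begin{lemma}\label{six}
If $I'=[1,6]$, then $z=z'$.
\end{lemma}

\begin{proof}
The number $\xi_i+\xi_{i+3}$ is the sum of those of $d_i,d_{i+3}$ which lie outside $I$. These terms are within distance $2$ of $I$, so they are non-positive. Also $\eta_3,\eta_4>0$. If $\xi_2+\xi_5=0$, then \eqref{pol} makes all three sums zero, so $d=d'$ and $I=I'$.

Otherwise, up to reflection, $I=[1,4]$ and $d_5<0$. Then \eqref{pol} reads $d_5\eta_2+(d_6-bd_5)\eta_3=0$. Since $\cg=u^5$, this says that $(-\cg_2,\cg_3)$ is a positive multiple of $(\eta_3,\eta_2)$. Both $(d_2,d_3)$ and $(d'_2,d'_3)$ lie in the convex cone of positive vectors with $q_1\le0$. Hence so does their sum, and $q_1(-\cg_2,\cg_3)\le0$. This contradicts (K5).
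\end{proof}

\subsection{Windows of length four and five}

For $w\ge3$, let $\lambda(w)$ be the larger root of $X^2-wX+1$, so that $w-1<\lambda(w)<w$. The positive vectors with $r^2+s^2-wrs>0$ form two convex cones, $r>\lambda(w)s$ and $s>\lambda(w)r$.

\begin{lemma}\label{mid}
If $|I|,|I'|\in\{4,5\}$, then $z=z'$.
\end{lemma}

\begin{proof}
Suppose that $I=I'$, and renumber cyclically so that the window starts at $1$. For length $4$, we have $\xi_2=\xi_3=\xi_1+\xi_4=0$, so $\xi=0$. For length $5$, apply \eqref{zero}. We now show that $I\ne I'$ is impossible. Up to interchanging the two models, there are four cases. Case a) uses the numbering of Proposition \ref{models}. In the other cases we use shifts, cyclic renumbering and reflection freely.

\medskip
a) \emph{$I=[1,5]$ and $I'=[2,6]$.} Put $r=d_1>0$ and $s=d'_6>0$. Equality of the $f$-vectors gives $\xi_4=-r$, $\xi_3=s$ and $\xi_5=-\xi_2$. Also $\xi_1\ge r$ and $\xi_6\le-s$. By \eqref{abc} for $\xi$,
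\[
2\xi_2=ar+bs,\qquad a\xi_2\ge2r+cs,\qquad b\xi_2\ge2s+cr .
\]
Hence $(a^2-4)r\ge(2c-ab)s$ and $(b^2-4)s\ge(2c-ab)r$. Since $2c>ab$, multiplication gives $(a^2-4)(b^2-4)\ge(2c-ab)^2$. This means $\kappa\le4$, a contradiction.

\medskip
b) \emph{$I=[1,4]$ and $I'=[2,6]$.} The first model gives $q_1(f_2,f_3)\le0$. By \eqref{K} for the second,
\[
q_1(f_2,f_3)=(\kappa-4)f_1^2+4-b^2.
\]
So $b\ge3$ and $f_1<b$. The form $q_1$ is positive on $(d'_2,d'_3)$ and $(d'_5,d'_6)$, but not on their sum. Thus they lie in different cones. From $d'_1,d'_7\le0<d_4'$ we get $cd'_3>ad'_2$ and $ad'_5>cd'_6$. Therefore $d'_3>\lambda(b)d'_2$ and $d'_5>\lambda(b)d'_6$. In particular, $d'_3,d'_5\ge b$, $d'_2<d'_3/2$ and $d'_6<d'_5/2$. Now a shift of \eqref{N2} gives
\[
f_1^2=1+bd'_3d'_5-d'_2d'_5-d'_3d'_6>(b-1)d'_3d'_5\ge b^2,
\]
a contradiction.

\medskip
c) \emph{$I=[1,4]$ and $I'=[1,5]$.} Here $\xi_3=\xi_1+\xi_4=0$ and $\xi_2=d'_5>0$. By \eqref{abc},
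\[
d_5=\xi_2+\xi_5=(4-a^2)\xi_2/2.
\]
If $d_5=0$, then \eqref{zero} gives $d=d'$, which is false. So $d_5<0$ and $a\ge3$. By \eqref{K} for both models, $q_3(f_1,f_2+d_5)=q_3(f_1,f_2)$. Hence $2d_2+d_5=af_1$, that is, $bd_3=3d_2-ad_1$.

We have $q_1(d_2,d_3)+d_1d_4=1$, so $b\ge2$. If $b=2$, then $d_2=d_3$ and $d_1=d_4=1$, so $a=c$ and $\kappa=4$. Thus $b\ge3$. Using $q_3(d_1,d_2)\ge1$, we obtain
\[
1=d_3^2-2d_2^2+ad_1d_2+d_1d_4<d_3^2-d_2^2+d_1f_1 .
\]
Put $\theta=ad_1/d_2$. Since $af_1<2d_2$, we have $0<\theta<2$ and $d_1f_1<2\theta d_2^2/9$. Also $d_3\le(1-\theta/3)d_2$. So the right side above is less than $\theta(\theta-4)d_2^2/9<0$, a contradiction.

\medskip
d) \emph{$I=[1,4]$ and $I'=[2,5]$.} Put $r=d_1>0$ and $s=d'_5>0$. Then $\xi_2=s$, $\xi_3=0$ and $\xi_4=-r$. By \eqref{abc},
\[
d_5=\xi_2+\xi_5=2s-ar\le0,\qquad d'_1=-(\xi_1+\xi_4)=2r-as\le0 .
\]
By \eqref{zero}, these are not both zero. Hence $a\ge3$; put $\lambda=\lambda(a)$. Since $q_3(r,f_2)\ge1$ and $r\le as/2<af_2/2$, we have $f_2>\lambda r$. In the same way, $f_1>\lambda s$.

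In particular $f_2\ge(a-1)r+1$, so \eqref{N2} gives $f_3^2\ge1+af_2-r\ge a^2$. By \eqref{K} for both models, the points
\[
P=(f_1,\ f_2+d_5),\qquad P'=(f_1+d'_1,\ f_2)
\]
satisfy $q_3(P)=q_3(P')>0$. Write $q_3(X,Y)=(X-\lambda Y)(X-Y/\lambda)$. Both factors are strictly larger at $P$ than at $P'$. So they are both positive at $P$ and both negative at $P'$. This gives $f_1>\lambda(f_2+d_5)$ and $f_2>\lambda(f_1+d'_1)$. Adding these inequalities,
\[
\lambda(a-2)(r+s)>(\lambda-1)(f_1+f_2)>(\lambda-1)\lambda(r+s).
\]
Hence $\lambda<a-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
If $Q$ is acyclic, apply (K4). Otherwise $Q$ is cyclic with three vertices. The weights $(1,1,1)$ and $(1,1,2)$ come from triangulations of a hexagon and of an annulus. These surfaces have no punctures, so the assertion holds by \cite[Section 4.2]{GY}. In all other cases, it follows from Proposition \ref{models} and Lemmas \ref{short}, \ref{six} and \ref{mid}.
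\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\ge4$, apply Theorem \ref{neg}(1). Let $n\le3$. By (K3) and Theorem \ref{pos}, the non-zero columns of the $F$-matrix determine the non-initial variables of a cluster. By (K2) and (K3), the cluster contains $x_i$ if and only if the $i$-th row is zero. So the $F$-matrix determines the cluster.
\end{proof}

\section{Examples}\label{Ex}

For the quiver $Q_5$, the two clusters in Theorem \ref{neg}(2) differ by a single mutation, which exchanges $v_2$ and $v_4$. Their common $F$-matrix has the column $(3,3,1,1,1,1,1)$ twice, and the columns $\be_1+\be_2+2\be_i$ for $3\le i\le7$. Thus even the two variables of an exchange relation can have the same $f$-vector.

To illustrate Section \ref{helix}, take the acyclic quiver $1\rightrightarrows2\rightrightarrows3$ and the cluster variable of the real Schur root $(2,1,2)$. Mutation at $2$ gives a cyclic quiver with $(a,b,c)=(2,2,4)$ and $\kappa=8$. In the new numbering, the model is
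\[
(d_1,\dots,d_6)=(0,3,2,2,3,0),\qquad I=[2,5].
\]
Hence $f=(2,6,2)$ and $\g=(0,3,-4)$. The vertex $2$ occurs twice in the window, and $f_2=d_2+d_5$ records only the sum of its two terms. Section \ref{pf} shows that in rank three such sums still determine the variable.

\end{document}
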